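\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.15in,right=1.15in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Y}{\mathcal Y_2}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
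\newcommand{\fe}{\mathfrak e}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[A variational proof of $\sigma_2$-Yamabe blow-up]
{A variational proof of blow-up for the $\sigma_2$-Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Lu and Wei proved that, in each dimension $n\ge27$, the admissible
solutions of the $\sigma_2$-Yamabe equation can blow up in a fixed
conformal class on $\Sn$.  We give a short proof of their theorem that uses
neither gluing nor Lyapunov--Schmidt reduction.  Admissible test functions
are obtained by addition, an elementary energy inequality surrounds each of
them by a barrier, and inverse iteration finds a solution inside the
barrier.  The finite-dimensional problem comes down to the sign of one
polynomial.  The proof works on every closed admissible manifold of
dimension at least $27$ that is conformally flat on some open set.
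\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a closed connected Riemannian manifold $(M^n,g)$, $n\ge5$, with
Schouten tensor
\[
 A_g=\frac1{n-2}\Bigl(\operatorname{Ric}_g-\frac{R_g}{2(n-1)}g\Bigr).
\]
We write $\sigma_2(g)$ for the second elementary symmetric function of the
eigenvalues of $g^{-1}A_g$.  The metric is \emph{admissible} if these
eigenvalues lie everywhere in $\Gamma_2^+=\{\sigma_1>0,\ \sigma_2>0\}$.  The
$\sigma_2$-Yamabe problem is to find an admissible conformal metric with
constant $\sigma_2$.  It is variational \cite{Viaclovsky}; for its existence
theory see \cite{CGY,GuanWang,LiLi,GeWang,STW}.

For the scalar Yamabe equation, the solutions in a conformal class other
than that of the round sphere form a compact set when $n\le24$; see
Khuri--Marques--Schoen \cite{KMS}.  Brendle \cite{Brendle} and
Brendle--Marques \cite{BrendleMarques} gave counterexamples for $n\ge25$,
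and Deng, Lu and Wei \cite{DLW} recently gave counterexamples for
$\sigma_2$.  As they explain, the new obstacle is ellipticity.  Far from its
center a bubble has a very small Schouten tensor, and a small change of the
background can push it out of $\Gamma_2^+$.  They overcome this by matching
two bubbles to a Schwarzschild neck and inverting the linearized operator in
weighted spaces.

Throughout the paper,
\[
 m=n-4,\qquad p=\frac{4n}m,\qquad \kappa=\frac14\binom n2,\qquad
 \Y=\kappa|\Sn|^{4/n}.
\]
For a smooth function $u>0$ let $g_u=u^{8/m}g$, and call $u$ admissible if
$g_u$ is.  Put
\[
 \mathcal N_g(u)=u^p\bigl(\sigma_2(g_u)-\kappa\bigr),\qquad
 \Q_g(u)=\Vol(g_u)^{-m/n}\int_M\sigma_2(g_u)\,dv_{g_u}.
\]
Our purpose is to give a simpler proof of the following theorem, in which
$J$ is the antipodal map.

\begin{theorem}[Deng--Lu--Wei \cite{DLW}]\label{thm:sphere}
For each $n\ge27$ one can find a smooth metric $g_0$ on $\Sn$ and smooth
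positive functions $v_N$, $N\in\mathbb N$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $J^*g_0=g_0$, and $g_0$ is not locally conformally flat;
\item $v_N\circ J=v_N$, the metric $v_N^{8/m}g_0$ is admissible, and
$\mathcal N_{g_0}(v_N)=0$;
\item $\Q_{g_0}(v_N)<2^{4/n}\Y$ for all $N$, and
$\Q_{g_0}(v_N)\to2^{4/n}\Y$;
\item $\sup_{\Sn}v_N\to\infty$.
\end{enumerate}
\end{theorem}

We prove a more general statement, which involves only one bubble.

\begin{theorem}[One-bubble noncompactness]\label{thm:general}
Let $n\ge27$, and let $g_*$ be an admissible metric on $M^n$ that is
conformally flat on a nonempty open set.  Every $C^\infty$-neighborhood of
$g_*$ contains a metric $g$, not locally conformally flat, for which
$\mathcal N_g(v)=0$ has admissible solutions $v_N$ with
\[
 \Q_g(v_N)<\Y,\qquad \Q_g(v_N)\to\Y,\qquad \sup_Mv_N\to\infty.
\]
\end{theorem}

To deduce Theorem~\ref{thm:sphere}, take for $(M,g_*)$ the round
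$\mathbb{RP}^n$ and lift $g$ and $v_N$ to $\Sn$.  The lift doubles the volume
and the total $\sigma_2$-curvature, so it multiplies the quotient by
$2^{1-m/n}=2^{4/n}$.

The proof of Theorem~\ref{thm:general} has four parts.  First, a sum of
admissible functions is admissible.  We add to a bubble a slightly less
singular power of the distance and a constant.  The result lies well inside
the cone, so no neck has to be built.  Second, for admissible metrics the
energy is bounded below by a first-order functional that keeps two thirds of
the gradient term in the second variation.  This is enough for coercivity,
because the second nonzero eigenvalue of $\Sn$ is more than twice the first.
Thus the quotient has a barrier around the test function whenever the
reduced energy has a strict local minimum.  Third, inverse iteration lowers
the quotient along continuous paths, so it cannot cross the barrier, and it
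subconverges to a solution.  Its a priori estimates need not be uniform in
$N$.  Fourth, the reduced energy is essentially a superposition of two
eigenfunctions of the hyperbolic Laplacian in the bubble parameters.  This
gives the sign of its Hessian in the translation directions, which we never
compute.  What remains is to show that one cubic profile has a reduced
energy that is not monotone in the scale.

Several ingredients come from earlier work.  The background metric is of the
type introduced in \cite{Brendle,BrendleMarques} and used in \cite{DLW}.  The
observation that the bubble's error is quadratic in its center is also used
in \cite{DLW}.  Convexity of the admissible cone and of the energy in the
variable $u$ is known from Case--Wang \cite{CaseWang}.
Lemma~\ref{lem:energy} is a variant of the energy identities in
\cite{GeWang,Case,FP}, and Section~\ref{sec:coercive} follows the stability
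arguments of Bianchi--Egnell \cite{BE} and Frank--Peteranderl \cite{FP}.
Inverse iteration has been used for nonlinear eigenvalue problems by
Hynd--Lindgren \cite{HL} and Abedin--Kitagawa \cite{AK}.  Our
second-derivative estimate is that of S.~Chen \cite{Chen}, with the
dependence on the right-hand side made explicit, and our $L^q$ bound is the
argument of Brezis--Kato \cite{BK}.

The closest precedent for Section~\ref{sec:finite} is the work of
Gong--Kim--Wei \cite{GKW} on higher-order $Q$-curvatures.  They express the
reduced energy of a centered bubble as a Hessian at the round sphere, show
that its scale derivative is an indefinite form on cubic profiles, and
select a profile on the null cone of this form, using a Weyl tensor with
symmetries.  Their critical point may be a saddle, whereas we need a
minimum.  Apart from standard elliptic theory and Riemannian geometry, the
only result that we quote without proof is Lovelock's first variation
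formula.  No statement of \cite{DLW} is used.

Section~\ref{sec:background} contains the conformal identities and defines
$g$.  Sections~\ref{sec:test} and~\ref{sec:expansion} introduce the test
metrics and expand their energy.  Section~\ref{sec:coercive} establishes the
barrier and Section~\ref{sec:nonlinear} solves the equation inside it.
Section~\ref{sec:finite} chooses the profile and finishes the proof, using a
calculation given in Appendix~\ref{app:scale}.

\section{Background geometry}\label{sec:background}

\subsection{The admissible cone}
For a symmetric form $B$ we have $2\sigma_2(B)=(\tr B)^2-|B|^2$.  Hence
$\Gamma_2^+=\{\tr B>|B|\}$ is an open convex cone.  It contains the positive
definite forms and depends only on the conformal class.  On it
$\sigma_2^{1/2}$ is concave and $T(B)=(\tr B)g-B$ is positive definite.  We
write $B\succeq B'$ if $B-B'\in\overline{\Gamma_2^+}$.  This implies
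$T(B)\ge T(B')$, and also $\sigma_2(B)\ge\sigma_2(B')$ if $B'\succeq0$.  The
Newton tensor $T_g=T(A_g)$ is divergence free by the Bianchi identity.

The Schouten tensor transforms by
\begin{equation}\label{eq:conformal}
 A_{e^{2\phi}g}=A_g-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|d\phi|^2g.
\end{equation}
Consequently, along any path $g_s=e^{2\phi_s}g$,
\begin{equation}\label{eq:variation}
 \frac d{ds}\bigl(\sigma_2(g_s)\,dv_{g_s}\bigr)
 =\bigl(-\dv(T_{g_s}\nabla\dot\phi)+m\,\sigma_2(g_s)\dot\phi\bigr)dv_{g_s},
\end{equation}
where the derivatives on the right refer to $g_s$.  Define
\[
 \B_g(u)=uA_{g_u},\qquad
 \cP(u)=u^{p-1}\sigma_2(g_u)=u^3\sigma_2(g^{-1}A_{g_u}),\qquad
 E(u)=\int_Mu\,\cP(u)\,dv_g.
\]
These are homogeneous of degrees $1$, $3$ and $4$.  We have
$\Q_g(u)=E(u)/\|u\|_p^4$, and \eqref{eq:variation} gives
$E'(u)\psi=4\int\cP(u)\psi\,dv_g$.

\begin{lemma}[Convexity]\label{lem:convex}
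For positive functions $u$ and $w$ one has
$\B_g(u+w)\succeq\B_g(u)+\B_g(w)$.  The admissible functions form a convex
cone, on which $E$ is convex.
\end{lemma}

\begin{proof}
For a covector $\alpha$ let
$\Pi(\alpha)=|\alpha|^2g-\frac n2\alpha\otimes\alpha$.  Its trace and its
norm both equal $\frac n2|\alpha|^2$, so $\Pi(\alpha)\succeq0$.  By
\eqref{eq:conformal},
\[
 \B_g(u)=uA_g-\frac4m\nabla^2u-\frac8{m^2}\frac{\Pi(du)}u .
\]
The first assertion follows from
\[
 \frac{\Pi(du)}u+\frac{\Pi(dw)}w-\frac{\Pi(du+dw)}{u+w}
 =\frac{uw}{u+w}\,\Pi\Bigl(\frac{du}u-\frac{dw}w\Bigr),
\]
and it implies the convexity of the cone.  Along a segment $u_s$ of
admissible functions, $\phi_s=\frac4m\log u_s$ satisfies
$\ddot\phi=-\frac m4\dot\phi^2$.  Two applications of \eqref{eq:variation}
give
\[
 \frac{d^2}{ds^2}E(u_s)
 =m\int_M\Bigl(T_{g_s}(\nabla\dot\phi,\nabla\dot\phi)
   +\frac{3m}4\sigma_2(g_s)\dot\phi^2\Bigr)dv_{g_s}\ge0.\qedhere
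\]
\end{proof}

\begin{lemma}[First-order lower bound]\label{lem:energy}
Suppose that $g$ and $g_u$ are admissible, and let $\gamma\ge1$.  With
$c_n=32(n-1)/(3m^3)$,
\[
 \int_Mu^{4\gamma-3}\cP(u)\,dv_g\ge\int_M\Bigl(\sigma_2(g)u^{4\gamma}
 +\frac4{3m\gamma^2}T_g(\nabla u^{2\gamma},\nabla u^{2\gamma})
 +\frac{c_n}{\gamma^4}|\nabla u^\gamma|^4\Bigr)dv_g.
\]
\end{lemma}

\begin{proof}
Let $\phi=\frac4m\log u$, $g_s=e^{2s\phi}g$, and
$I(s)=\int e^{m(\gamma-s)\phi}\sigma_2(g_s)\,dv_{g_s}$.  Then $I(1)$ is the
left-hand side and $I(0)=\int\sigma_2(g)u^{4\gamma}\,dv_g$.  By
\eqref{eq:variation},
\[
 I'(s)=m(\gamma-s)\int_Mu^{4\gamma}\,T_{g_s}(\nabla\phi,\nabla\phi)\,dv_g,
\]
where gradients now refer to $g$.  Formula \eqref{eq:conformal} shows that
\[
 A_{g_s}=(1-s)A_g+sA_{g_u}
 +s(1-s)\bigl(\tfrac12|d\phi|^2g-d\phi\otimes d\phi\bigr).
\]
Since $T$ is linear and $T_{g_u}\ge0$, for $0\le s\le1$ we get
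\[
 T_{g_s}(\nabla\phi,\nabla\phi)\ge(1-s)T_g(\nabla\phi,\nabla\phi)
 +\tfrac{n-1}2s(1-s)|\nabla\phi|^4\ge0.
\]
Use $\gamma-s\ge1-s$ and integrate over $[0,1]$ to obtain
\[
 I(1)-I(0)\ge\int_Mu^{4\gamma}\Bigl(\frac m3T_g(\nabla\phi,\nabla\phi)
 +\frac{m(n-1)}{24}|\nabla\phi|^4\Bigr)dv_g.
\]
This is the assertion.
\end{proof}

Since $W^{1,4}(M)\subset L^p(M)$, the lemma implies
\begin{equation}\label{eq:moser}
 \int_Mu^{4\gamma-3}\cP(u)\,dv_g\ge c(g,\gamma)\,\|u\|_{p\gamma}^{4\gamma}.
\end{equation}

\subsection{The perturbed metric}
From now on $n\ge27$.  Let $a_{ij}=1$ if $i-j\equiv\pm1$, $a_{ij}=-1$ if
$i-j\equiv\pm2\pmod n$, and $a_{ij}=0$ otherwise.  This matrix is symmetric,
with zero diagonal and zero row sums.  Hence
$W_{ikjl}=a_{ik}(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj})$ is a nonzero
algebraic Weyl tensor.  Set
\[
 H_{ij}(y)=\sum_{k,l}W_{ikjl}y_ky_l
 =\delta_{ij}\sum_la_{il}y_l^2-a_{ij}y_iy_j,
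 \qquad \hat h(y)=f(|y|^2)H(y),
\]
where $f\ne0$ is a polynomial of degree at most three.  It will be chosen in
Section~\ref{sec:finite}.  Directly from the definition,
\begin{equation}\label{eq:TT}
 \tr\hat h=0,\qquad \dv\hat h=0,\qquad \hat h(y)y=0,\qquad \Delta H=0.
\end{equation}
The tensor $\hat h_{ij}\,dy_i\,dy_j$ is invariant under sign changes and
cyclic permutations of the coordinates.

Choose coordinates $x\in B_2(0)$ in which $g_*=\Omega^2dx^2$, and a cutoff
$\chi\ge0$ equal to $1$ on $\overline{B_1(0)}$ and supported in $B_2(0)$.  Let
$x_N=e_1/N$ and $\epsilon_N=2^{-N}$.  For a large integer $N_0$, put
\[
 P_{N_0}=\epsilon_{N_0}H,\qquad
 P_N(x)=\epsilon_N^9\,\hat h(x/\epsilon_N)\quad(N>N_0),
\]
\[
 h(x)=\sum_{N\ge N_0}\chi\bigl(10N^2(x-x_N)\bigr)P_N(x-x_N).
\]
Define $g=\Omega^2(e^h)_{ij}\,dx_i\,dx_j$ in the chart and $g=g_*$ elsewhere.

The summands have disjoint supports.  As $\hat h$ has degree at most $8$, the
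coefficients of $P_N$ are $O(\epsilon_N)$, and the $N$th summand has $C^j$
norm $O(2^{-N}N^{2j})$.  Thus $g$ is smooth and tends to $g_*$ in $C^\infty$
as $N_0\to\infty$.  Fix $N_0$ so large that $g$ is admissible and lies in the
given neighborhood of $g_*$.  The curvature tensor of $e^h$ at $x_{N_0}$ is a
nonzero multiple of $W$, so $g$ is not locally conformally flat.

The function $h-P_N(\cdot-x_N)$ vanishes near $x_N$, and it is bounded in
$C^{11}(B_1(x_N))$ independently of $N$.  By Taylor's theorem,
\begin{equation}\label{eq:jet}
 \bigl|D^j\bigl(h(x)-P_N(x-x_N)\bigr)\bigr|\le C|x-x_N|^{11-j}
 \qquad(j\le2,\ |x-x_N|\le1).
\end{equation}
This is all that we need to know about the other summands.

\section{Test metrics and admissibility}\label{sec:test}

In Sections~\ref{sec:test}--\ref{sec:coercive}, $N$ is large and
\[
 z=(\xi,\lambda)\in\Z=\{|\xi|\le1,\ \tfrac12\le\lambda\le\tfrac32\},
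 \qquad z_0=(0,1).
\]
Constants and $o(1)$ terms are uniform in $z\in\Z$, and constants do not
depend on $N$.  We write $\epsilon=\epsilon_N$, $y=(x-x_N)/\epsilon$,
$\jy=(1+|y|^2)^{1/2}$, and
\[
 K_z(y)=\frac{2\lambda}{\lambda^2+|y-\xi|^2},\qquad g_z=K_z^2\,dy^2,\qquad
 \rho=\epsilon\sqrt{\lambda^2+|y-\xi|^2}\asymp\epsilon\jy.
\]
The metric $g_z=(2\epsilon\lambda)^2\rho^{-4}dx^2$ is the unit round metric.
For a matrix field $k$ we use the pointwise norm
\[
 [k]=\sum_{j=0}^2\jy^j|D_y^jk|\asymp\sum_{j=0}^2\rho^j|D_x^jk|.
\]
The test function depends on two constants $r_0$ and $L$:
\begin{equation}\label{eq:test}
 \bar u_z=(2\epsilon\lambda)^{m/4}\Bigl(
 \chi\Bigl(\frac{x-x_N}{r_0}\Bigr)\,\Omega^{-m/4}
 \bigl(\rho^{-m/2}+\rho^{10-m/2}\bigr)+L\Bigr).
\end{equation}
Let $\bar g=\bar u_z^{8/m}g$ and $U=\{|x-x_N|\le r_0\}$.

\begin{lemma}[Uniform admissibility]\label{lem:test}
One can fix $r_0$ and $L$ so that, for large $N$, the metric $\bar g$ is
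admissible and
\begin{equation}\label{eq:uniform}
 T_{\bar g}\ge c\,\bar g,\qquad \sigma_2(\bar g)\ge c\,(1+R_{\bar g}^2)
 \qquad\text{on }M.
\end{equation}
On $U$ one has $\bar g=K_z^2(e^k)_{ij}\,dy_i\,dy_j$, where
\begin{equation}\label{eq:k}
 [k-\epsilon^9\hat h]\le C\epsilon^{10}\jy^{10},\qquad
 [k]\le C\min\{1,\epsilon^9\jy^{10}\}.
\end{equation}
On $M\setminus U$ one has $dv_{\bar g}\le C\epsilon^n\,dv_g$ and
$\sigma_2(\bar g)\,dv_{\bar g}\le C\epsilon^{n-4}\,dv_g$.
\end{lemma}

\begin{proof}
Put $w=\rho^{-m/2}+\rho^{10-m/2}$, $\omega=\epsilon^2\rho^{-4}+\rho^8$,
$\tilde x=x-x_N-\epsilon\xi$, and $\delta=dx^2$.  By \eqref{eq:conformal}, the
Schouten tensor of $\rho^{-4\beta}\delta$ is
\[
 \frac{2\beta\epsilon^2\lambda^2}{\rho^4}\,\delta
 +\frac{2\beta(1-\beta)}{\rho^4}
 \Bigl(\frac mn|\tilde x|^2\delta+\frac4n\Pi(\tilde x)\Bigr).
\]
The first term of $w$ corresponds to $\beta=1$, for which this tensor is
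$2\epsilon^2\lambda^2\rho^{-4}\delta$.  The second corresponds to
$\beta=1-20/m\in(0,1)$, for which it is $\succeq c\rho^{-2}\delta$.  By
Lemma~\ref{lem:convex}, $\B_\delta(w)\succeq c\rho^{-m/2}\omega\,\delta$.

Since $\epsilon\rho^2\le\omega$, estimate \eqref{eq:jet} gives
\[
 [h]\le C(\epsilon\rho^8+\rho^{11})\le C\rho^3\omega .
\]
The matrix of $\B_{e^h}(w)$ in the orthonormal frame $e^{-h/2}$ differs from
$\B_\delta(w)$ by at most
$C\rho^{-m/2-2}[h]\le C\rho\cdot\rho^{-m/2}\omega$.  We can therefore fix
$r_0<\frac12$ so that
\[
 \B_g(\Omega^{-m/4}w)=\Omega^{-m/4}\B_{e^h}(w)\succeq c\rho^{-m/2}\omega\,g
 \qquad\text{on }U.
\]
Adding the admissible constant $L$ preserves this inequality.  Hence
$A_{\bar g}\succeq c\,\omega g$ on $U$, with $c$ depending on $L$.

On $M\setminus U$, the function $\chi\Omega^{-m/4}w+1$ is at least $1$ and is
bounded in $C^2$.  Lemma~\ref{lem:convex} gives
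$\B_g(\chi\Omega^{-m/4}w+L)\succeq(L-1)A_g-Cg$ there.  Fix $L$ so large that
the right-hand side is $\succeq g$.  Then $A_{\bar g}\succeq cg$,
$|A_{\bar g}|_g\le C$ and $\bar g\asymp\epsilon^2g$ on $M\setminus U$.  This
proves the last assertion of the lemma.

On $U$ the stated form of $\bar g$ holds with
\[
 k=h+\frac8m\log\bigl(1+\rho^{10}+L\Omega^{m/4}\rho^{m/2}\bigr)I.
\]
As $m/2>10$, \eqref{eq:k} follows from \eqref{eq:jet}.  Moreover
$[k]\le C\rho^2\omega$, and so
$|A_{\bar g}|_g\le|A_{g_z}|_g+C\rho^{-2}[k]\le C\omega$.  Also
$\bar g\le C\omega g$ on $U$.  In both regions we conclude that
$A_{\bar g}\succeq c\,(1+|A_{\bar g}|_{\bar g})\,\bar g$, which implies
\eqref{eq:uniform}.
\end{proof}

\section{Energy expansion}\label{sec:expansion}

For a symmetric matrix field $k$, let $\fe(k)\,dy$ be the density
$(\sigma_2-\frac mn\kappa)\,dv$ of the metric $K_z^2e^k$.  Let $\fe_j(k)$ be
the term of order $j$ in its Taylor expansion in the $2$-jet of $k$.  By
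\eqref{eq:conformal}, the Schouten endomorphism of this metric is
$\frac12I+\jy^2\Theta$.  Here $\Theta$ is a smooth function of
$(k,\jy Dk,\jy^2D^2k)$ that vanishes at the origin, and its derivatives are
bounded on bounded sets, uniformly in $y$ and $z$.  So if $[k]\le C$, then
\begin{equation}\label{eq:taylor}
\begin{gathered}
 |\fe_1(k)|\le C\jy^{2-2n}[k],\qquad |\fe_2(k)|\le C\jy^{4-2n}[k]^2,\\
 |\fe(k)-\fe_0-\fe_1(k)-\fe_2(k)|\le C\jy^{4-2n}[k]^3.
\end{gathered}
\end{equation}
The first two bounds hold for all $k$ by homogeneity.  The \emph{reduced
energy} is the convergent integral
\[
 \F(z)=\int_{\Rn}\fe_2(\hat h)\,dy.
\]

The round metric is critical: $\int\fe_1(k)\,dy=0$ if $k$ has compact
support.  Indeed, the first variation of $\sigma_2$ at $g_z$ is
$\frac14\dot R$, we have $\int\dot R\,dv=-(n-1)\int\tr k\,dv$, and
$\frac12(1-\frac mn)\kappa=\frac{n-1}4$.

We also need the first variation in the direction $\hat h$.  Let $v=1/K_z$
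and $X=Dv=(y-\xi)/\lambda$, so that $D^2v=I/\lambda$ and
$\hat hX=-\hat h\xi/\lambda$.  For $g_t=v^{-2}e^{t\hat h}$,
\[
 g_t^{-1}A_{g_t}=e^{-t\hat h}\bigl(v^2A_{e^{t\hat h}}+v\nabla^2v\bigr)
 -\tfrac12|dv|^2I,
\]
where the Hessian and the norm refer to $e^{t\hat h}$.  By \eqref{eq:TT}, the
$t$-derivative of $A_{e^{t\hat h}}$ at $0$ is $-\Delta\hat h/(2(n-2))$.  That
of $e^{-t\hat h}\nabla^2v$ is
$\frac12\partial_X\hat h-\operatorname{sym}D(\hat hX)$.  Hence the derivative
of $g_t^{-1}A_{g_t}$ is
\begin{equation}\label{eq:Adot}
 \dot A=-\frac{\Delta_{g_z}\hat h}{2(n-2)}
 -v\operatorname{sym}D(\hat hX)+\frac12\hat h(X,X)I,
 \qquad \tr\dot A=\frac{n\,\hat h(\xi,\xi)}{2\lambda^2}.
\end{equation}
Here $\Delta_{g_z}=v^2\Delta-(n-2)v\partial_X$ is the scalar Laplacian, acting
on each component.

\begin{proposition}[Energy and residual]\label{prop:expansion}
As $N\to\infty$, one has $\Vol(\bar g)=|\Sn|+O(\epsilon^{10})$ and
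\begin{align}
 \Q_g(\bar u_z)&=\Y+|\Sn|^{-m/n}\epsilon^{18}\bigl(\F(z)+o(1)\bigr),
 \label{eq:expansion}\\
 \cR^2:=\int_M\frac{(\sigma_2(\bar g)-\kappa)^2}{\sigma_2(\bar g)}\,dv_{\bar g}
 &\le\epsilon^{18}\bigl(C|\xi|^4+o(1)\bigr).
 \label{eq:residual}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test}, the set $M\setminus U$ contributes
$O(\epsilon^{n-4})=o(\epsilon^{18})$ to the volume, to the energy and to
$\cR^2$.  The round cap $|y|>r_0/\epsilon$ has volume $O(\epsilon^n)$.  Since
$\tr\hat h=0$, we have $|\tr k|\le C\epsilon^{10}\jy^{10}$ on $U$.  This gives
the volume estimate.

The function $\jy^{24-2n}$ is integrable because $n>24$.  By \eqref{eq:k},
\eqref{eq:taylor} and dominated convergence,
$\int_U\fe_2(k)=\epsilon^{18}(\F(z)+o(1))$, and the cubic remainder has
integral $o(\epsilon^{18})$.  Cutting $k$ off in the outer half of $U$ and
using criticality gives $\int_U\fe_1(k)=O(\epsilon^{n-2})$.  Therefore
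\[
 E(\bar u_z)=\frac4n\kappa|\Sn|+\frac mn\kappa\Vol(\bar g)
 +\epsilon^{18}\bigl(\F(z)+o(1)\bigr).
\]
The function $V\mapsto(\frac4n|\Sn|+\frac mnV)V^{-m/n}$ is stationary at
$V=|\Sn|$.  So the change in volume affects the quotient only by
$O(\epsilon^{20})$, and \eqref{eq:expansion} follows.

On $U$ put $\tau=\jy^2[k]$, so that
$|\sigma_2(\bar g)-\kappa|\le C(\tau+\tau^2)$.  Since $\sigma_2(\bar g)\ge c$,
considering the cases $\tau\le1$ and $\tau\ge1$ shows that the integrand of
$\cR^2$ is at most $C\tau^2\le C\epsilon^{18}\jy^{24}$.  Locally uniformly in
$y$, the function $\epsilon^{-9}(\sigma_2(\bar g)-\kappa)$ tends to
$\frac{n-1}2\tr\dot A$, which is $O(|\xi|^2\jy^8)$ by \eqref{eq:Adot}.
Dominated convergence gives \eqref{eq:residual}.
\end{proof}

\section{Coercivity and the energy barrier}\label{sec:coercive}

In this section norms, gradients and integrals refer to $\bar g$ unless $g$
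is indicated.  Define
\[
 \cH(\psi)=\int\frac4{3m}T_{\bar g}(\nabla\psi,\nabla\psi)
 +\sigma_2(\bar g)\psi^2,
\]
and consider the orthogonality conditions
\begin{equation}\label{eq:orth}
 \int\psi=0,\qquad
 \int\psi\,\partial_{z_i}\log\bar u_z=0\quad(1\le i\le n+1).
\end{equation}

\begin{lemma}[Sobolev inequalities and spectral gap]\label{lem:gap}
For large $N$ and all smooth $\psi$ and $\zeta$,
\begin{equation}\label{eq:sobolev}
 \|\psi\|_{2n/(n-2)}^2\le C\cH(\psi),\qquad
 \|\zeta\|_p^4\le C\int|\nabla\zeta|^4+\sigma_2(\bar g)\zeta^4.
\end{equation}
If $\psi$ satisfies \eqref{eq:orth}, then
$\cH(\psi)\ge\kappa\bigl(1+\frac{10}m\bigr)\int\psi^2$.
\end{lemma}

\begin{proof}
Since $R_g>0$, the class $[g]$ has positive Yamabe constant.  Thus
\[
 \|\psi\|_{2n/(n-2)}^2\le C\int|\nabla\psi|^2+R_{\bar g}\psi^2
\]
with $C$ depending only on $[g]$.  By \eqref{eq:uniform} this gives the first
inequality.  Applying it to $|\zeta|^{1+p/4}$ and using Cauchy--Schwarz gives
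\[
 \|\zeta\|_p^{2+p/2}
 \le C\int|\zeta|^{p/2}\bigl(|\nabla\zeta|^2+R_{\bar g}\zeta^2\bigr)
 \le C\|\zeta\|_p^{p/2}
 \Bigl(\int|\nabla\zeta|^4+R_{\bar g}^2\zeta^4\Bigr)^{1/2},
\]
and the second inequality follows from \eqref{eq:uniform}.

Suppose that the last assertion fails along a sequence $N\to\infty$, with
$z_N\to z$ and $\int\psi_N^2=1$.  In the coordinate $y$ we have
$\bar g\to g_z$ in $C^2_{\rm loc}(\Rn)$.  After passing to a subsequence,
$\psi_N\to\psi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.
The limit has finite energy on the punctured sphere, so it lies in
$H^1(\Sn)$.  The $\bar g$-volume outside $\{|y|\le R\}$ is uniformly small for
large $R$ and $N$.  By \eqref{eq:sobolev} and H\"older's inequality, so is
the integral of $\psi_N^2$ there.  Hence $\int\psi^2\,dv_{g_z}=1$.

By \eqref{eq:test}, the functions $\partial_{z_i}\log\bar u_z$ are uniformly
bounded on $M$.  They converge locally to $\frac m4\partial_{z_i}\log K_z$,
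and these span the first spherical harmonics.  So $\psi$ is orthogonal to the
harmonics of degrees $0$ and $1$, and
$\int|\nabla\psi|^2\,dv_{g_z}\ge2(n+1)$.  Since $T_{g_z}=\frac{n-1}2g_z$, lower
semicontinuity gives the contradiction
\[
 \liminf\cH(\psi_N)\ge\kappa+\frac{4(n^2-1)}{3m}
 =\kappa\Bigl(1+\frac{32(n+1)}{3mn}\Bigr)
 >\kappa\Bigl(1+\frac{10}m\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coercive}
There is $\eta_2>0$ such that the following holds for large $N$.  If
$u\bar u_z$ is admissible, $\|u-1\|_p\le\eta_2$, and $\psi=u^2-1$ satisfies
\eqref{eq:orth}, then
\[
 \Q_g(u\bar u_z)\ge\Q_g(\bar u_z)+c\|u-1\|_p^4-C\cR^2.
\]
\end{lemma}

\begin{proof}
Since $\int\psi=0$, we have
$|\int\sigma_2(\bar g)\psi|=|\int(\sigma_2(\bar g)-\kappa)\psi|
\le\cR\,\cH(\psi)^{1/2}$.  Lemma~\ref{lem:energy}, with background $\bar g$ and
$\gamma=1$, therefore gives
\begin{equation}\label{eq:lower}
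 E(u\bar u_z)\ge E(\bar u_z)+\cH(\psi)-2\cR\,\cH(\psi)^{1/2}
 +c_n\int|\nabla u|^4.
\end{equation}
Next, $\frac p2-1=1+\frac8m$.  For all $u\ge0$,
\[
 u^p=(1+\psi)^{p/2}
 \le1+\frac p2\psi+\frac p4\Bigl(1+\frac{17}{2m}\Bigr)\psi^2+C|u-1|^p.
\]
Near $u=1$ this is Taylor's formula, and elsewhere it holds for large $C$.
Integrate it, and use the concavity of $t^{4/p}$ and
$E(\bar u_z)/\Vol(\bar g)\to\kappa$.  For large $N$ we obtain
\begin{equation}\label{eq:upper}
 \Q_g(\bar u_z)\|u\|_p^4
 \le E(\bar u_z)+\kappa\Bigl(1+\frac9m\Bigr)\int\psi^2+C\|u-1\|_p^p.
\end{equation}
By Lemma~\ref{lem:gap}, the middle term is at most
$\frac{m+9}{m+10}\cH(\psi)$.  Subtracting \eqref{eq:upper} from
\eqref{eq:lower} gives
\[
 \bigl(\Q_g(u\bar u_z)-\Q_g(\bar u_z)\bigr)\|u\|_p^4
 \ge c\Bigl(\cH(\psi)+\int|\nabla u|^4\Bigr)-C\cR^2-C\|u-1\|_p^p.
\]
Since $(u-1)^4\le\psi^2$, \eqref{eq:sobolev} bounds the first term below by
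$c\|u-1\|_p^4$.  As $p>4$, this absorbs the last term when $\eta_2$ is small.
Finally $\|u\|_p\asymp1$.
\end{proof}

In Section~\ref{sec:finite} we choose $f$ so that, for $(\xi,\lambda)$ near
$z_0$,
\begin{equation}\label{eq:min}
 \F(\xi,\lambda)\ge\F(0,\lambda)+c|\xi|^2,\qquad
 \F(0,\lambda)>\F(z_0)\ \text{ if }\lambda\ne1,\qquad \F(z_0)<0.
\end{equation}
Let $\hat u_z=\hat u_{N,z}$ be the multiple of $\bar u_z$ with norm one in
$L^p(g)$.

\begin{proposition}[Barrier]\label{prop:barrier}
Assume \eqref{eq:min}.  There is $\eta_1>0$ with the following property.
Suppose that, along a sequence $N\to\infty$, admissible functions $w_N$
satisfy
\[
 \|w_N\|_{L^p(g)}=1,\qquad \|w_N-\hat u_{N,z_0}\|_{L^p(g)}\le\eta_1,\qquad
 \Q_g(w_N)\le\Q_g(\hat u_{N,z_0}).
\]
Then $\|w_N-\hat u_{N,z_0}\|_{L^p(g)}\to0$ and $\Q_g(w_N)\to\Y$.
\end{proposition}

\begin{proof}
Write $w=w_N$.  Choose $z\in\Z$ to maximize $\int w^2\hat u_z^{p-2}\,dv_g$, and
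call the maximum $t^2$.  H\"older's inequality and comparison with $z_0$ give
$1-2\eta_1\le t^2\le1$.  Thus $w^2$ and $\hat u_z^2$ are unit vectors in
$L^{p/2}(g)$ whose midpoint has norm at least $1-\eta_1$.  By uniform
convexity and the inequality $|w-\hat u_z|^2\le|w^2-\hat u_z^2|$, the norm
$\|w-\hat u_z\|_{L^p(g)}$ tends to $0$ with $\eta_1$, uniformly in $N$.
Moreover, uniformly on $\Z$,
\begin{equation}\label{eq:distance}
 \|\hat u_z-\hat u_{z_0}\|_{L^p(g)}
 =|\Sn|^{-1/p}\|K_z^{m/4}-K_{z_0}^{m/4}\|_{L^p(\Rn)}+o(1).
\end{equation}
So, for small $\eta_1$ and large $N$, the point $z$ lies in any prescribed
closed ball $\Z'$ around $z_0$ in the interior of $\Z$, and the function
$u=w/(t\hat u_z)$ satisfies $\|u-1\|_p\le\eta_2$.

The definition of $t$ says that $\psi=u^2-1$ has mean zero.  The derivatives
in $z$ of $\int w^2\hat u_z^{p-2}\,dv_g$ and of $\int\hat u_z^p\,dv_g$ both
vanish, and this gives the other conditions in \eqref{eq:orth}.
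Lemma~\ref{lem:coercive} and Proposition~\ref{prop:expansion} now yield
\begin{align*}
 0&\ge\Q_g(w)-\Q_g(\bar u_{z_0})\\
 &\ge c\|u-1\|_p^4+|\Sn|^{-m/n}\epsilon^{18}
 \bigl(\F(z)-C_1|\xi|^4-\F(z_0)+o(1)\bigr),
\end{align*}
where $C_1$ does not depend on $\Z'$.  By \eqref{eq:min}, we can prescribe
$\Z'$ so that the continuous function $\F-C_1|\xi|^4$ attains its minimum on
$\Z'$ only at $z_0$.  It follows that $z\to z_0$, $\|u-1\|_p\to0$ and
$\Q_g(w)\to\Y$.  Hence $\|w/t-\hat u_z\|_{L^p(g)}\to0$, so $t\to1$, and
\eqref{eq:distance} completes the proof.
\end{proof}

\section{Nonlinear problem}\label{sec:nonlinear}

Here $g$ is any fixed admissible metric, and all norms, derivatives and
integrals refer to it.  For an admissible $u$ put
\[
 \varphi=-\frac4m\log u,\qquad Z=\Delta\varphi+|\nabla\varphi|^2,\qquad
 \Lambda(u)=1+\max_MZ\ge1.
\]

\begin{lemma}[Prescribed right-hand side]\label{lem:solve}
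If $u$ is admissible, $\cP(u)=\Phi$ and $\Lambda=\Lambda(u)$, then
$|\nabla\varphi|^2+|\nabla^2\varphi|\le C\Lambda$ and
\begin{equation}\label{eq:C2}
 \Lambda^2\le C\bigl(1+\max(\Phi u^{-3})^{1/2}\bigr)
 \bigl(\Lambda+\max(-\Delta\log\Phi)\bigr),
\end{equation}
with $C=C(g)$.  For every smooth $\Phi>0$, the equation $\cP(u)=\Phi$ has an
admissible solution.
\end{lemma}

\begin{proof}
Let
$A=A_{g_u}=\nabla^2\varphi+d\varphi\otimes d\varphi-\frac12|d\varphi|^2g+A_g$.
From $|A|<\tr A$ we get $|A|+\frac n2|\nabla\varphi|^2\le Z+C$.  This proves
the first estimate, and also $\Delta\varphi\ge(1-\frac2n)Z-C$.

The equation reads $\sigma_2^{1/2}(A)=S$, where $S=(\Phi u^{-3})^{1/2}$.  The
derivative $F^{ij}$ of $\sigma_2^{1/2}$ at $A$ is positive definite, with
trace $(n-1)\tr A/(2S)\ge1$.  Let
$\mathcal D=\Delta+2\nabla_{\nabla\varphi}$.  Commuting derivatives gives
\[
 \mathcal D\varphi_i=Z_i+O(|\nabla\varphi|),\qquad
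 \mathcal D\varphi_{ij}=Z_{ij}-2\varphi_{il}\varphi_{jl}+O(\Lambda).
\]
At a maximum point of $Z$ we have $\nabla Z=0$, and therefore
\[
 \mathcal DA=\nabla^2Z-|\nabla^2\varphi|^2g+O(\Lambda).
\]
At that point $\nabla^2Z\le0$ and $|\nabla^2\varphi|^2\ge c\Lambda^2-C$.  If
$\Lambda$ is large, concavity gives
$\mathcal DS\le F^{ij}\mathcal DA_{ij}\le-c\Lambda^2$.  On the other hand,
$b=\log S=\frac12\log\Phi+\frac{3m}8\varphi$ satisfies
\[
 \mathcal DS=S\bigl(\Delta b+|\nabla b|^2+2\nabla\varphi\cdot\nabla b\bigr)
 \ge S\bigl(\Delta b-|\nabla\varphi|^2\bigr)
 \ge S\bigl(\tfrac12\Delta\log\Phi-C\Lambda\bigr).
\]
This proves \eqref{eq:C2}.

For existence, apply the continuity method to
$\Phi_t=(1-t)\sigma_2(g)+t\Phi$, starting from $u=1$.  By
\eqref{eq:variation}, the linearization in $\phi=-\varphi$ is a positive
function times the invertible operator
$-\dv_{g_u}(T_{g_u}\nabla\,\cdot\,)+\frac{3m}4\sigma_2(g_u)$.  At a maximum
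of $u$ we have $A\ge A_g$, so $u^3\sigma_2(g)\le\Phi_t$.  The opposite
inequality holds at a minimum.  Thus $\varphi$ is bounded, and \eqref{eq:C2}
bounds it in $C^2$.  Then $A$ stays in a compact subset of $\Gamma_2^+$, so the
equation is uniformly elliptic and concave.  The Evans--Krylov and Schauder
estimates \cite{GT} give the remaining bounds.
\end{proof}

\begin{proposition}[A solution inside a barrier]\label{prop:existence}
There is $\eta_0=\eta_0(g)>0$ with the following property.  Let
$0<\eta\le\eta_0$, and let $u_0$ be admissible with $\|u_0\|_p=1$ and
$\Q_g(u_0)\le\Y$.  Suppose that $\Q_g(w)>\Q_g(u_0)$ for every admissible $w$
with $\|w\|_p=1$ and $\|w-u_0\|_p=\eta$.  Then there is an admissible $u$ with
\[
 \|u\|_p=1,\qquad \|u-u_0\|_p\le\eta,\qquad
 \sigma_2(g_u)\equiv\Q_g(u)\le\Q_g(u_0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the iteration.}
Let $u_j$ be admissible with $\|u_j\|_p=1$.  By Lemma~\ref{lem:solve} and
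homogeneity, there is an admissible $w$ such that $\cP(w)$ is a constant
multiple of $u_j^{p-1}$ and $\int wu_j^{p-1}=1$.  The constant is $E(w)$.  Let
$w_s=(1-s)u_j+sw$ for $0\le s\le1$.  By Lemma~\ref{lem:convex}, $w_s$ is
admissible and $E(w_s)$ is convex in $s$.  Its derivative at $s=1$ is
$4E(w)\int u_j^{p-1}(w-u_j)=0$, so $E(w_s)\le E(u_j)$.  H\"older's inequality
gives $\|w_s\|_p\ge\int w_su_j^{p-1}=1$.  Hence $\Q_g(w_s)\le\Q_g(u_j)$.

Put $u_{j+1}=w/\|w\|_p$ and $b_j=E(w)/\|w\|_p^3$.  Then
\begin{equation}\label{eq:iteration}
\begin{gathered}
 \cP(u_{j+1})=b_ju_j^{p-1},\qquad \Q_g(u_{j+1})\le b_j\le\Q_g(u_j),\\
 \int u_{j+1}u_j^{p-1}=\Q_g(u_{j+1})/b_j.
\end{gathered}
\end{equation}
By \eqref{eq:moser} with $\gamma=1$, the numbers $\Q_g(u_j)$ and $b_j$ decrease
to a common limit $b_\infty>0$.  The paths $w_s/\|w_s\|_p$ join $u_0$ to each
$u_j$ inside the set $\{\Q_g\le\Q_g(u_0)\}$.  The hypothesis therefore forces
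$\|u_j-u_0\|_p<\eta$ for all $j$.

\emph{Step 2: integral and lower bounds.}
From now on $C'$ and $c'$ may depend on $u_0$, but not on $j$.  Let $q=np$.
Wherever $u_j\ge2\max u_0$ we have $u_j\le2|u_j-u_0|$, so
\[
 u_j^{p-1}\le C'+(2|u_j-u_0|)^{p-4}u_j^3.
\]
Apply \eqref{eq:moser} with $\gamma=n$ to $u_{j+1}$, and use H\"older's
inequality with $\frac{4n-3}q+\frac{p-4}p+\frac3q=1$.  Since $b_j\le\Y$, we get
\[
 \|u_{j+1}\|_q^3\le C'+C(g)\,\eta^{p-4}\|u_j\|_q^3.
\]
Choose $\eta_0$ so that $C(g)\eta_0^{p-4}\le\frac12$.  Then
$\|u_j\|_q\le C'$.

Let $\theta=2(n-2)/m$, so that $\theta<p<q$.  Interpolation gives
$\|u_j\|_\theta\ge c'$.  The conformal Laplacian $L_g$ satisfies
$L_g(u_j^\theta)>0$, because $g_{u_j}$ has positive scalar curvature.  Since
$R_g>0$, its Green function has a positive lower bound.  Hence
\[
 \min u_j^\theta\ge c\int L_g(u_j^\theta)=c\int R_gu_j^\theta\ge c'.
\]

\emph{Step 3: second derivatives.}
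Let $\Lambda_j=\Lambda(u_j)$.  Since $|\nabla\log u_j|\le C\Lambda_j^{1/2}$, the
function $u_j$ is comparable to its maximum on a ball of radius
$\Lambda_j^{-1/2}$.  The $L^q$ bound then gives
$\max u_j^p\le C'\Lambda_j^{1/2}$.  For $\Phi=b_ju_j^{p-1}$ it follows that
$\Phi u_{j+1}^{-3}\le C'\Lambda_j^{1/2}$.  Also $-\Delta\log\Phi\le C\Lambda_j$.
By \eqref{eq:C2},
\[
 \Lambda_{j+1}^2\le C'\Lambda_j^{1/4}(\Lambda_{j+1}+\Lambda_j),
 \qquad\text{and so}\qquad \Lambda_{j+1}\le C'\Lambda_j^{5/8}.
\]
Thus $\Lambda_j$ is bounded, and $\log u_j$ is bounded in $C^2$.

\emph{Step 4: the limit.}
The Evans--Krylov estimate for \eqref{eq:iteration} bounds $u_j$ in
$C^{2,\alpha}$.  Along a subsequence, $u_j\to u$ and $u_{j+1}\to u'$ in $C^2$.
Both limits are positive and have $L^p$ norm one.  By \eqref{eq:iteration},
$\int u'u^{p-1}=1$, and equality in H\"older's inequality gives $u'=u$.  Hence
$\cP(u)=b_\infty u^{p-1}$, that is, $\sigma_2(g_u)=b_\infty$.  Since
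$A_{g_u}\succeq0$ and $b_\infty>0$, we have $A_{g_u}\in\Gamma_2^+$.  Elliptic
regularity shows that $u$ is smooth.
\end{proof}

\section{Finite-dimensional step and completion}\label{sec:finite}

It remains to arrange \eqref{eq:min}.  Let $\dot W$ be the derivative at $t=0$
of the Weyl tensor of $e^{t\hat h}$.  It does not depend on $z$.  For
$z\in\Rn\times(0,\infty)$ define
\begin{equation}\label{eq:G}
 G(z)=\frac1{8(n-2)(n-3)}\int_{\Rn}K_z^{n-4}|\dot W|^2\,dy
 +\frac m{16(n-2)}\int_{\Rn}K_z^{n-2}|D\hat h|^2\,dy.
\end{equation}
The integrands and their $z$-derivatives are $O(\jy^{20-2n})$, so $G$ is
smooth and positive.

\begin{lemma}[Two formulas for the reduced energy]\label{lem:formulas}
For every $z$,
\begin{equation}\label{eq:FG}
 \F(z)=-G(z)+\frac{m(n-1)}{8\lambda^2}\int_{\Rn}K_z^n|\hat h\xi|^2\,dy.
\end{equation}
For $z=(0,\lambda)$,
\begin{equation}\label{eq:axis}
 G(z)=\frac1{8(n-2)^2}\sum_{i,j}\int_{\Rn}\Bigl((\Delta_{g_z}\hat h_{ij})^2
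 +\frac{(n-2)^2}2|d\hat h_{ij}|_{g_z}^2\Bigr)dv_{g_z}.
\end{equation}
\end{lemma}

\begin{proof}
The metrics $g_t=v^{-2}e^{t\hat h}$, $v=1/K_z$, all have the same volume form.
Let $\mathcal S$ be the integral against $dv_{g_z}$ of the coefficient of
$t^2$ in $R_{g_t}$.  A metric of determinant one has scalar curvature
$-\partial_i\partial_jg^{ij}-\frac12\Gamma^l_{ij}\partial_lg^{ij}$.  With
\eqref{eq:TT}, this gives
$R_{e^{t\hat h}}=-\frac{t^2}4|D\hat h|^2+O(t^3)$.  Insert this in
\[
 R_{g_t}=v^2R_{e^{t\hat h}}+2(n-1)v\Delta_{e^{t\hat h}}v
 -n(n-1)|dv|^2_{e^{t\hat h}}
\]
and integrate by parts once.  We find
\begin{equation}\label{eq:S}
 \mathcal S=-\frac14\int K_z^{n-2}|D\hat h|^2\,dy
 +\frac{(n-1)(n-2)}{2\lambda^2}\int K_z^n|\hat h\xi|^2\,dy.
\end{equation}

To prove \eqref{eq:FG} we use the Gauss--Bonnet curvatures $L_1=R$ and
\begin{equation}\label{eq:GB}
 L_2=|\mathrm{Rm}|^2-4|\mathrm{Ric}|^2+R^2
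 =|\mathrm{Weyl}|^2+8(n-2)(n-3)\sigma_2.
\end{equation}
Lovelock's formula \cite{Lovelock} states that, on a closed manifold,
$\frac d{dt}\int L_j\,dv=\frac12\int\langle\mathsf E_j,\dot g\rangle\,dv$,
where
\[
 (\mathsf E_1)^i_j=\tfrac12\,\delta^{iab}_{jkl}R^{kl}_{ab},\qquad
 (\mathsf E_2)^i_j=\tfrac14\,\delta^{iabcd}_{jklrs}R^{kl}_{ab}R^{rs}_{cd}
\]
and $\delta$ is the generalized Kronecker symbol.  On the unit sphere
$R^{rs}_{cd}=\delta^{rs}_{cd}$, and
$\delta^{iabcd}_{jklrs}\delta^{rs}_{cd}=2(n-3)m\,\delta^{iab}_{jkl}$.  So along
any path of metrics starting at the round one,
$\mathsf E_2-2(n-3)m\,\mathsf E_1$ is a constant multiple of the identity up
to $O(t^2)$.  If the path preserves the volume form, it follows that
$\int(L_2-2(n-3)mR)\,dv$ is constant up to $O(t^3)$.

Apply this to the path $v^{-2}\exp(t\chi(y/r)\hat h)$, take the coefficient of
$t^2$, and let $r\to\infty$.  All the quadratic densities are dominated by
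$C\jy^{20-2n}$.  By \eqref{eq:GB} and the conformal invariance of the Weyl
tensor,
\[
 8(n-2)(n-3)\F=2(n-3)m\,\mathcal S-\int K_z^{n-4}|\dot W|^2\,dy.
\]
Together with \eqref{eq:S}, this is \eqref{eq:FG}.

If $\xi=0$, then \eqref{eq:Adot} reduces to
$\dot A=-\Delta_{g_z}\hat h/(2(n-2))$, which is trace free.  Write
$\sigma_2=\frac{n-1}{2n}(\tr A)^2-\frac12|A^\circ|^2$, with $A^\circ$ the
trace-free part and $\tr A=R/(2(n-1))$.  Expanding in $t$ gives
$\F=\frac14\mathcal S-\frac12\int|\dot A|^2\,dv_{g_z}$.  As $\F=-G$ when
$\xi=0$, this is \eqref{eq:axis}.
\end{proof}

\begin{proposition}[Choice of the profile]\label{prop:profile}
For each $n\ge27$ there is a polynomial $f\ne0$ of degree at most three for
which \eqref{eq:min} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: a nearly degenerate maximum in the scale.}
Write $G_f(\lambda)=G(0,\lambda)$ and $\mathsf D=\lambda\partial_\lambda$.
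Replacing $f(\tau)$ by $a^2f(a^2\tau)$ replaces $G_f(\lambda)$ by
$G_f(a\lambda)$.  Also $G_f$ is quadratic in $f$.  So for $f\ne0$ it is a
polynomial in $\lambda$ that vanishes at $0$ and is positive on $(0,\infty)$.

By Lemma~\ref{lem:cubic} below, there is a cubic for which $G_f'(1)<0$.  For
this cubic, $G_f$ has a strict local maximum and a local minimum in
$(0,\infty)$.  Rescaling each of these points to $\lambda=1$ gives two
profiles $f_+$ and $f_-$ on the quadric
\[
 \mathcal C=\{[f]\in\mathbb{RP}^3:\ \mathsf DG_f(1)=0\}.
\]
The continuous function $\mu(f)=\mathsf D^2G_f(1)/G_f(1)$ satisfies
$\mu(f_+)\le0\le\mu(f_-)$.  The quadric is connected: any two of its points
lie in a projective plane, and the zero set of a quadratic form on
$\mathbb{RP}^2$ is connected.  If $\mu(f_+)\ge-1$, take $f=f_+$.  Otherwise
take $f\in\mathcal C$ with $\mu(f)=-1$.  In either case $G_f$ has a strict
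local maximum at $\lambda=1$, and
\begin{equation}\label{eq:flat}
 \mathsf DG(z_0)=0,\qquad \mathsf D^2G(z_0)\ge-G(z_0).
\end{equation}

\emph{Step 2: the translation directions.}
As a function of $z$, $K_z(y)$ is the Poisson kernel of hyperbolic space:
\[
 (\lambda^2\Delta_\xi+\mathsf D^2-n\mathsf D)K_z^s=-s(n-s)K_z^s.
\]
The two terms of \eqref{eq:G} are nonnegative and correspond to $s=n-4$ and
$s=n-2$.  Since $4(n-4)\ge2(n-2)$,
\[
 (\lambda^2\Delta_\xi+\mathsf D^2-n\mathsf D)G\le-2(n-2)G.
\]
By \eqref{eq:flat}, $\Delta_\xi G(z_0)\le-(2n-5)G(z_0)<0$.

The function $G$ is invariant under sign changes and cyclic permutations of
$\xi_1,\dots,\xi_n$.  Hence $D_\xi G(0,\lambda)=0$, and $D_\xi^2G(z_0)$ is a
multiple of the identity.  This multiple is negative, so
$G(\xi,\lambda)\le G(0,\lambda)-c|\xi|^2$ near $z_0$.  By \eqref{eq:FG}, we
have $\F\ge-G$, with equality when $\xi=0$.  This proves \eqref{eq:min}.
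\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $f$ by Proposition~\ref{prop:profile}, define $g$ as in
Section~\ref{sec:background}, and let $\eta=\min\{\eta_0,\eta_1\}$.  For large
$N$, the function $u_0=\hat u_{N,z_0}$ is admissible, and $\Q_g(u_0)<\Y$ by
\eqref{eq:expansion} and \eqref{eq:min}.  Proposition~\ref{prop:barrier} shows
that the barrier hypothesis of Proposition~\ref{prop:existence} holds for all
large $N$.  We obtain admissible functions $w_N$ with
\[
 \|w_N\|_p=1,\qquad \|w_N-\hat u_{N,z_0}\|_p\le\eta,\qquad
 \sigma_2(g_{w_N})\equiv\Q_g(w_N)\le\Q_g(\hat u_{N,z_0})<\Y.
\]
A second application of Proposition~\ref{prop:barrier} gives
$\Q_g(w_N)\to\Y$ and $\|w_N-\hat u_{N,z_0}\|_p\to0$.  In particular, the
integral of $w_N^p$ over $\{|x-x_N|\le\epsilon_N\}$ is bounded below, so
$\sup w_N\ge c\,\epsilon_N^{-m/4}$.  The functions
\[
 v_N=\bigl(\Q_g(w_N)/\kappa\bigr)^{m/16}w_N
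\]
solve $\mathcal N_g(v_N)=0$.  After discarding finitely many indices and
renumbering, they have all the required properties.
\end{proof}

\appendix
\section{Coefficients of the reduced energy on the scale axis}
\label{app:scale}

\begin{lemma}[A nonmonotone cubic]\label{lem:cubic}
If $f(\tau)=120-88\tau+18\tau^2-\tau^3$, then $\partial_\lambda G(0,1)<0$ for
every $n\ge27$.
\end{lemma}

\begin{proof}
Put $\nu=n/2$, $\tau=|y|^2$ and $h_i=\tau^{i-1}H$.  Then
$\hat h=\sum_{i=1}^4f_ih_i$ with $(f_1,\dots,f_4)=(120,-88,18,-1)$.  The
components of $H$ are harmonic polynomials of degree two, so
$\Delta h_i=4(i-1)(\nu+i)h_i/\tau$ and $y\cdot Dh_i=2ih_i$.  Hence
\[
 \Delta_{g_{z_0}}h_i=(1+\tau)\Bigl(\frac{\alpha_i}\tau-\beta_i\Bigr)h_i,
 \qquad \alpha_i=(i-1)(\nu+i),\quad \beta_i=(i+1)(\nu-i).
\]
On each sphere centered at $0$, the average of
$\langle dh_i,dh_j\rangle_{g_{z_0}}$ is $(1+\tau)^2(\nu+ij)/\tau$ times the
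average of $\langle h_i,h_j\rangle$.  Write $s=i+j$.  By \eqref{eq:axis} and
scaling, $G(0,\lambda)$ is a positive constant times
\[
 \sum_{i,j}f_if_j\lambda^{2s}\int_0^\infty
 \frac{\tau^{\nu+s-3}}{(1+\tau)^{2\nu-2}}
 \Bigl((\alpha_i-\beta_i\tau)(\alpha_j-\beta_j\tau)
 +2(\nu-1)^2(\nu+ij)\tau\Bigr)d\tau.
\]
Let $P=\nu-2+s$ and $Q=\nu-2-s$, both positive.  By Euler's beta integral,
the integral above is $\Gamma(P)\Gamma(Q)/\Gamma(2\nu-2)$ times
\[
 \alpha_i\alpha_jQ(Q+1)-(\alpha_i\beta_j+\alpha_j\beta_i)PQ
 +\beta_i\beta_jP(P+1)+2(\nu-1)^2(\nu+ij)PQ.
\]
This expression equals $2(\nu-2)\gamma_{ij}$, where
\[
 \gamma_{ij}=(2\nu-3)(\nu+ij)^2
 +\bigl((\nu-1)^2-s^2\bigr)\bigl(\nu(\nu-2)+(\nu-1)ij\bigr).
\]
Thus $\partial_\lambda G(0,1)$ has the sign of
\[
 \Sigma=\sum_{s=2}^8s\,\Gamma(\nu-2+s)\,\Gamma(\nu-2-s)\,q_s,
 \qquad q_s=\sum_{i+j=s}f_if_j\gamma_{ij}.
\]
For our cubic,
\begin{align*}
 q_2&=14400\,\nu(\nu+1)(\nu-1)^2,\\
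 q_3&=-21120\,(\nu^2-1)(\nu^2-4),\\
 q_4&=12064\nu^4+19808\nu^3-124960\nu^2-147296\nu+170688,\\
 q_5&=-3408\nu^4-13152\nu^3+58416\nu^2+159744\nu-125568,\\
 q_6&=500\nu^4+3324\nu^3-12676\nu^2-58620\nu+38816,\\
 q_7&=-36\nu^4-360\nu^3+1260\nu^2+8640\nu-5184,\\
 q_8&=\nu^4+14\nu^3-46\nu^2-434\nu+240.
\end{align*}
Using $\Gamma(x+1)=x\Gamma(x)$ and putting $t=\nu-13$, we obtain
\begin{align*}
 \frac{\Sigma}{12\,\Gamma(\nu+2)\Gamma(\nu-10)}
 ={}&55010880-105364188\,t-40715262\,t^2-22872973\,t^3\\
 &-5308591\,t^4-778752\,t^5-75058\,t^6-3527\,t^7-49\,t^8.
\end{align*}
If $n\ge27$, then $t\ge\frac12$, and the right-hand side is less than
$55010880-52682094-10178815<0$.
\end{proof}

\end{document}
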